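# A short existence proof for the Garcke–Lam tumor growth model with Dirichlet data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke and Lam proved the existence of weak solutions to a Cahn–Hilliard–nutrient system with chemotaxis and non-zero Dirichlet data, with an energy estimate uniform in the nutrient time scale $\kappa$. We give a short proof that uses one approximation and one passage to the limit. A change of unknown reduces the system to a forced convex gradient flow and a linear equation, which we solve alternately. The proof needs no growth condition on the potential and no boundary regularity, and it includes singular potentials and $\kappa=0$. We also give short proofs of the accompanying results on the quasi-static limit, regularity and continuous dependence.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $Q=\Omega\times(0,T)$. The system studied in [GL] is

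$$
\begin{aligned}
\partial_t\varphi&=\Delta\mu+(\lambda_p\sigma-\lambda_a)h(\varphi),\\
\mu&=\tfrac{\gamma}{\varepsilon}\Psi'(\varphi)-\gamma\varepsilon\Delta\varphi-\chi\sigma,\\
\kappa\,\partial_t\sigma&=\operatorname{div}\big(D(\varphi)(\nabla\sigma-\eta\nabla\varphi)\big)-\lambda_c\sigma h(\varphi),
\end{aligned}
\tag{1}
$$

with boundary values $(\varphi,\mu,\sigma)=(-1,\mu_\infty,\sigma_\infty)$ and initial values $\varphi_0,\sigma_0$.

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. Let $V=H^1_0(\Omega)$, with $\|v\|_V=\|\nabla v\|$, and let $\|\cdot\|_*$ be the dual norm on $V'=H^{-1}(\Omega)$. The operator $A=-\Delta:H^1(\Omega)\to V'$ restricts to an isometry of $V$ onto $V'$. We abbreviate $L^p(0,T;X)$ and $H^1(0,T;X)$ to $L^p(X)$ and $H^1(X)$.

We assume the following.

* **(H1)** $\gamma,\varepsilon>0$ and $\kappa,\chi,\eta,\lambda_p,\lambda_a,\lambda_c\ge0$. The functions $D,h$ are continuous and bounded, with $D\ge D_0>0$ and $h\ge0$.
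* **(H2)** $\Psi=\Psi_1+\Psi_2$. Here $\Psi_1:\mathbb R\to(-\infty,\infty]$ is proper, convex and lower semicontinuous with $\partial\Psi_1(-1)\neq\emptyset$, and $\Psi_2\in C^1(\mathbb R)$ has a Lipschitz derivative.
* **(H3)** $\varphi_0+1\in V$, $\Psi(\varphi_0)\in L^1(\Omega)$, $\sigma_0\in H$, and $\mu_\infty,\sigma_\infty\in L^2(H^1)\cap H^1(H)$.

A *weak solution* is a quadruple $(\varphi,\mu,\sigma,\psi)$ such that

$$
\varphi+1\in L^\infty(V)\cap H^1(V'),\qquad \mu-\mu_\infty,\ \sigma-\sigma_\infty\in L^2(V),\qquad \kappa\sigma\in H^1(V'),\qquad\psi\in L^2(Q),
$$

with $\psi\in\partial\Psi_1(\varphi)$ a.e., $\varphi(0)=\varphi_0$ and $(\kappa\sigma)(0)=\kappa\sigma_0$. The equations (1) must hold in $V'$ for a.e. $t$, with $\Psi'(\varphi)$ read as $\psi+\Psi_2'(\varphi)$. If $\Psi\in C^1(\mathbb R)$, this is the ordinary derivative.

**Theorem 1.** *Under (H1)–(H3) there is a weak solution satisfying*

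$$
\sup_{0<t\le T}\Big(\|\Psi(\varphi)\|_{L^1}+\|\varphi\|_{H^1}^2+\kappa\|\sigma\|^2\Big)+\int_0^T\Big(\|\mu\|_{H^1}^2+\|\sigma\|_{H^1}^2+\|\psi\|^2\Big)\le CK,
\tag{2}
$$

*where $C$ is independent of $\kappa$ and*

$$
K=1+\kappa\|\sigma_0-\sigma_\infty(0)\|^2+\kappa^2\|\partial_t\sigma_\infty\|_{L^2(H)}^2+\kappa\|\sigma_\infty\|_{L^\infty(H)}^2 .
$$

### 1.2. Previous results

The main theorem of Garcke and Lam [GL, Theorem 2.2] is Theorem 1, without the $L^2$ bound on $\psi$, under these further hypotheses: $d=3$, $\partial\Omega\in C^2$, $\kappa>0$, $0\le\Psi\in C^1(\mathbb R)$, and

$$
|\Psi'|^s\le k_1(1+\Psi)\quad\text{for some } s\in(1,2].
\tag{3}
$$

The boundary condition on $\varphi_0$ in (H3) is implicit there. It is necessary, since a function in $L^\infty(V)\cap H^1(V')$ lies in $V$ at every time.

Their proof uses a Galerkin approximation for $\varphi_0\in H^2$, followed by a density argument for general $\varphi_0$, for which they refer to earlier work. Singular potentials [GL, Theorem 2.9] require a third approximation. The case $\kappa=0$ is reached by a further limit.

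Among related results, Neumann and Robin conditions are treated by a Galerkin method in [GL2] and by finite elements in [GT]. Colli, Gilardi, Signori and Sprekels [CGSS] combine regularization with a Galerkin method for a Cahn–Hilliard–Brinkman model with constant mobilities. They show that a Dirichlet condition for $\mu$ makes upper growth bounds on the potential unnecessary in that model. Cavalleri [Ca] treats a model with damage by time discretization. These papers have different boundary conditions and do not contain Theorem 1. I know of no proof of [GL, Theorem 2.2] other than the original one.

### 1.3. What is new

The contribution is the proof in Section 2. It simplifies the original in four ways.

1. **The system decouples.** The unknown $w$ in (4) moves both chemotaxis and the nonconvex part of $\Psi$ into a forcing term in $V'$. A linear estimate and the comparison of a minimizer with its predecessor replace the coupled energy identity and its tuned weight.
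2. **The scheme starts at $\varphi_0$ itself.** This removes the eigenfunction basis, elliptic regularity, the $H^2$ convergence of projected data, and the density argument.
3. **The potential is controlled by one test function.** Since space is not discretized, the monotone term may be tested with itself. Thus (3) is not needed, and singular potentials need no separate proof.
4. **Both evolution equations stay in continuous time.** No difference quotients have to be estimated. The only strong compactness used is Rellich's theorem at each fixed time, and $\kappa=0$ is allowed from the start.

The individual devices are classical. Minimizing movements are due to De Giorgi [DG]; see [Ga] for their use in Cahn–Hilliard systems. Explicit treatment of the nonconvex part goes back to [ES]. Taking the Yosida parameter equal to the time step occurs, for example, in [Ca]. Testing with the Yosida approximation goes back to [BCP] and is used in [GL, §5]. The combination $\mu+\chi\sigma$, and the use of Poincaré's inequality to obtain uniformity in $\kappa$, come from [GL].

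## 2. Proof of Theorem 1

Besides Poincaré's inequality, Rellich's theorem and the chain rule for Lipschitz functions in $V$, we use two textbook facts.

**Linear equations** (Lax–Milgram, Lions; [Sh, Ch. III]). Let $L:V\to V'$ be linear, bounded and coercive, let $I$ be a bounded interval, and let $G\in L^2(I;V')$. If $\kappa>0$, then $\kappa z'+Lz=G$ has a solution $z\in L^2(I;V)\cap H^1(I;V')$ for each initial value in $H$. Functions in this space are continuous in $H$ and satisfy $\frac{d}{dt}\|z\|^2=2\langle z',z\rangle$. If $\kappa=0$, the solution is $z=L^{-1}G$.

**Moreau–Yosida approximation** [Br, Ch. II]. Let $B:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous with $B(0)=0$. Then

$$
B_\tau(y)=\min_{r\in\mathbb R}\Big\{B(r)+\frac{|y-r|^2}{2\tau}\Big\}
$$

is convex and $C^1$, and $0\le B_\tau\uparrow B$ as $\tau\downarrow0$. The derivative $\beta_\tau=B_\tau'$ is Lipschitz, vanishes at $0$, and satisfies $\beta_\tau(y)\in\partial B(y-\tau\beta_\tau(y))$. Moreover, $\partial B$ is closed in the following sense: if $v_n\to v$ and $\xi_n\rightharpoonup\xi$ in $L^2(Q)$ with $\xi_n\in\partial B(v_n)$ a.e., then $\xi\in\partial B(v)$ a.e.

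Throughout the proof, $C$ is independent of $\kappa$ and of the time step $\tau$.

### Step 1. Change of unknowns

Put $a=\gamma\varepsilon$ and $c=\gamma/\varepsilon$, fix $q\in\partial\Psi_1(-1)$, and define

$$
\begin{aligned}
B(y)&=c\,[\Psi_1(y-1)-\Psi_1(-1)-qy],\\
\pi(y)&=c\,[\Psi_2'(y-1)-\Psi_2'(-1)],\\
g&=\mu_\infty+\chi\sigma_\infty-c\,[q+\Psi_2'(-1)]\ \in H^1(H).
\end{aligned}
$$

Then $B$ is convex and lower semicontinuous, $B\ge B(0)=0$, and $c\Psi(y-1)=B(y)+O(1+y^2)$. The function $\pi$ is Lipschitz and vanishes at $0$, so it maps $V$ into $V$ with $\|\pi(v)\|_V\le C\|v\|_V$. The new unknowns are

$$
u=\varphi+1,\qquad z=\sigma-\sigma_\infty,\qquad \xi=c(\psi-q),\qquad w=\mu-\mu_\infty+\chi z-\pi(u).
\tag{4}
$$

The boundary conditions say that $u,z,w$ take values in $V$. The initial values are $u_0=\varphi_0+1$ and $z_0=\sigma_0-\sigma_\infty(0)$, and $B(u_0)\in L^1(\Omega)$. System (1) becomes

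$$
u'+Aw=F(u,z),\qquad aAu+\xi=w+g,\qquad (\kappa z)'+L(u)z=G(u),
\tag{5}
$$

with $\xi\in\partial B(u)$, where, suppressing the dependence on $t$,

$$
\begin{aligned}
F(u,z)&=\big(\lambda_p(z+\sigma_\infty)-\lambda_a\big)h(u-1)-A\big(\mu_\infty-\chi z+\pi(u)\big),\\
L(u)z&=-\operatorname{div}\big(D(u-1)\nabla z\big)+\lambda_ch(u-1)z,\\
G(u)&=-\kappa\sigma_\infty'-L(u)\sigma_\infty-\eta\operatorname{div}\big(D(u-1)\nabla u\big).
\end{aligned}
$$

The operators $L(u):V\to V'$ are uniformly bounded, and $\langle L(u)z,z\rangle\ge D_0\|z\|_V^2$. Set

$$
b(t)=1+\|\mu_\infty\|_{H^1}+\|\sigma_\infty\|_{H^1}+\|g'\|+\kappa\|\sigma_\infty'\|.
$$

Then $\int_0^Tb^2\le CK$. Since $D$ and $h$ are bounded,

$$
\|G(u)\|_*\le C\big(b+\|u\|_V\big),\qquad \|F(u,z)\|_*\le C\big(b+\|u\|_V+\|z\|_V\big).
\tag{6}
$$

### Step 2. The scheme

Let $\tau=T/N$, $t_j=j\tau$, $I_j=(t_{j-1},t_j]$ and $g_j=g(t_j)$. Put

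$$
E(v)=\frac a2\|v\|_V^2+\int_\Omega B_\tau(v).
$$

Starting from $u_0$ and $z_0$, do the following for $j=1,\dots,N$.

1. Solve the linear equation $(\kappa z)'+L(u_{j-1})z=G(u_{j-1})$ on $I_j$, continuing from $z(t_{j-1})$ if $\kappa>0$. Put $f=F(u_{j-1},z)$ on $I_j$ and $r_j=u_{j-1}+\int_{I_j}f\in V'$.
2. Let $u_j$ minimize over $V$ the functional
$$
J_j(v)=E(v)-(g_j,v)+\frac1{2\tau}\|v-r_j\|_*^2 .
$$

The functional is convex, $C^1$ and coercive, so a minimizer exists. With $w_j=\tau^{-1}A^{-1}(r_j-u_j)\in V$, its Euler–Lagrange equation is

$$
aAu_j+\beta_\tau(u_j)=w_j+g_j.
$$

Let $u^-,u^+,w,g^+$ be the step functions equal to $u_{j-1},u_j,w_j,g_j$ on $I_j$. Put $\xi=\beta_\tau(u^+)$ and $\hat u(t)=u_0+\int_0^t(f-Aw)$. The definition of $w_j$ gives $\hat u(t_j)=u_j$, and

$$
\hat u'+Aw=F(u^-,z),\qquad aAu^++\xi=w+g^+,\qquad(\kappa z)'+L(u^-)z=G(u^-).
\tag{7}
$$

### Step 3. The estimate

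Let $M(t)=K+\int_0^t\|u^-\|_V^2$. Testing the last equation of (7) with $z$ and using (6) gives

$$
\kappa\|z(t)\|^2+D_0\int_0^t\|z\|_V^2\le\kappa\|z_0\|^2+\frac1{D_0}\int_0^t\|G(u^-)\|_*^2\le CM(t).
\tag{8}
$$

By (6) again, $\int_0^t\|f\|_*^2\le CM(t)$.

Put $e_j=E(u_j)-(g_j,u_j)$. The inequality $J_j(u_j)\le J_j(u_{j-1})$ and Cauchy–Schwarz give

$$
\begin{aligned}
e_j+\frac\tau2\|w_j\|_V^2&\le e_{j-1}-(g_j-g_{j-1},u_{j-1})+\frac1{2\tau}\Big\|\int_{I_j}f\Big\|_*^2\\
&\le e_{j-1}+\int_{I_j}\Big(\|g'\|\,\|u^-\|+\frac12\|f\|_*^2\Big).
\end{aligned}
$$

We have $e_0\le C$ because $B_\tau\le B$, and $e_j\ge\frac12E(u_j)-C$ because $g$ is bounded in $H$. Summation therefore yields

$$
E(u_j)+\int_0^{t_j}\|w\|_V^2\le CM(t_j),\qquad 0\le j\le N.
\tag{9}
$$

In particular, $M(t_{j+1})=M(t_j)+\tau\|u_j\|_V^2\le(1+C\tau)M(t_j)$ for $j<N$. Hence $M(T)\le e^{CT}K$.

Next, test the middle equation of (7) with $\xi=\beta_\tau(u^+)\in V$. Since $\beta_\tau$ is nondecreasing, $\nabla u^+\cdot\nabla\xi\ge0$, and so $\|\xi\|\le\|w+g^+\|$. Combining this with (8) and (9), and reading the time derivatives from (7), we obtain

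$$
\max_jE(u_j)+\sup_t\kappa\|z\|^2+\int_0^T\Big(\|w\|_V^2+\|z\|_V^2+\|\xi\|^2+\|\hat u'\|_*^2+\|(\kappa z)'\|_*^2\Big)\le CK.
\tag{10}
$$

### Step 4. The limit

We now attach the index $\tau$ to the approximations. By (10), along a sequence $\tau\to0$,

$$
\begin{gathered}
\hat u_\tau\rightharpoonup u,\quad \kappa z_\tau\rightharpoonup\kappa z\quad\text{in }H^1(V'),\\
w_\tau\rightharpoonup w,\quad z_\tau\rightharpoonup z\quad\text{in }L^2(V),\qquad \xi_\tau\rightharpoonup\xi\quad\text{in }L^2(Q).
\end{gathered}
$$

Evaluation at a fixed time is a bounded linear map $H^1(V')\to V'$. Thus $\hat u_\tau(t)\rightharpoonup u(t)$ and $\kappa z_\tau(t)\rightharpoonup\kappa z(t)$ in $V'$ for every $t$. Taking $t=0$ gives the initial conditions.

Now fix $t\in(0,T]$. Each of $u^\pm_\tau(t)$ is a value of $\hat u_\tau$ at a time within $\tau$ of $t$, so

$$
\|u^\pm_\tau(t)-\hat u_\tau(t)\|_*\le(CK\tau)^{1/2}.
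$$

Being bounded in $V$, $u_\tau^\pm(t)$ therefore converges to $u(t)$ weakly in $V$, and strongly in $H$ by Rellich's theorem. By bounded convergence, $u^\pm_\tau\to u$ in $L^2(Q)$. After extracting a subsequence, the convergence also holds a.e.

It follows that $u_\tau^\pm\rightharpoonup u$ and $\pi(u^-_\tau)\rightharpoonup\pi(u)$ in $L^2(V)$, since these sequences are bounded there. The coefficients $D(u_\tau^--1)$ and $h(u_\tau^--1)$ converge boundedly a.e., and multiplication by such coefficients preserves weak convergence in $L^2(Q)$. Also $g_\tau^+\to g$ uniformly in $H$. Hence every term of (7) converges weakly in $L^2(V')$ to the corresponding term of (5).

Since $\xi_\tau\in\partial B(u^+_\tau-\tau\xi_\tau)$ and $u_\tau^+-\tau\xi_\tau\to u$ in $L^2(Q)$, we have $\xi\in\partial B(u)$ a.e.

The norm bounds in (10) pass to the limit by weak lower semicontinuity. For the potential, if $\tau\le\delta$ then

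$$
\int_\Omega B_\delta(u_\tau^+(t))\le\int_\Omega B_\tau(u_\tau^+(t))\le CK.
$$

Letting $\tau\to0$ and then $\delta\to0$ gives $\int_\Omega B(u(t))\le CK$, by monotone convergence. Undoing (4), and using $|\Psi(\varphi)|\le C(1+u^2+B(u))$, we obtain a weak solution satisfying (2). ∎

## 3. The accompanying results

The proof of the main theorem is complete. This section recovers the other results of [GL].

First, (2) and the second equation of (1) bound $\Delta\varphi$ in $L^2(Q)$. If $\partial\Omega\in C^2$, this bounds $\varphi$ in $L^2(H^2)$. So Theorem 1 also contains the existence theorem for singular potentials, [GL, Theorem 2.9].

### 3.1. The quasi-static limit

The next statement covers the limits in [GL, Theorems 2.6 and 2.11].

**Corollary 2.** *As $\kappa\to0$, a subsequence of the solutions of Theorem 1 converges to a weak solution with $\kappa=0$. The convergence is weak-$*$ in $L^\infty(H^1)\cap H^1(V')$ for $\varphi$, weak in $L^2(H^1)$ for $\mu$ and $\sigma$, and weak in $L^2(Q)$ for $\psi$ and $\Delta\varphi$. Also $\kappa\,\partial_t\sigma^\kappa\rightharpoonup0$ in $L^2(V')$. If $\sigma_\infty\in L^\infty(H^1)$, the limit satisfies $\sigma\in L^\infty(H^1)$.*

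*Proof.* The quantity $K$ stays bounded, and (2), (5) and (6) bound $u^\kappa$ and $\kappa z^\kappa$ in $H^1(V')$. Apply Step 4 with $\hat u=u^\pm=u^\kappa$, $g^+=g$ and $\xi^\kappa\in\partial B(u^\kappa)$. The only change is that the terms containing $\kappa$ disappear. Indeed, $\kappa\sigma_\infty'\to0$ in $L^2(H)$, and $\kappa z^\kappa\to0$ in $L^2(V)$, hence weakly in $H^1(V')$.

Testing the limit equation $L(u)z=G(u)$ with $z$ gives $D_0\|z\|_V\le C(\|\sigma_\infty\|_{H^1}+\|u\|_V)$. This proves the last claim. ∎

### 3.2. Regularity

One truncated power test, in the manner of Moser and Brezis–Kato [BK], replaces the bootstrap used for [GL, Theorem 2.3]. Hypothesis (H2) is not needed here.

We use the standard estimates for $v\in V$ [GiT, Chs. 8, 9]. If $\partial\Omega\in C^2$, then $\|v\|_{W^{2,6}}\le C\|Av\|_{L^6}$. If $\partial\Omega\in C^3$, then $\|v\|_{H^3}\le C\|Av\|_{H^1}$.

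**Proposition 3.** *Let $d=3$, $1<p<5$ and $\Psi\in C^1(\mathbb R)$. Suppose that $\varphi+1\in L^\infty(V)$ and $\mu,\sigma\in L^2(H^1)$ satisfy the second equation of (1).*

*(a) If $\partial\Omega\in C^2$ and $|\Psi'(y)|\le C(1+|y|^p)$, then $\varphi\in L^2(W^{2,6})$.*

*(b) If $\partial\Omega\in C^3$ and $\Psi'$ is locally Lipschitz with $|\Psi''(y)|\le C(1+|y|^{p-1})$ a.e., then $\varphi\in L^2(H^3)$.*

*Proof.* The hypotheses of (b) imply those of (a). Fix $t$, and write the equation as $aAu=k-c\Psi'(u-1)$, where $u=\varphi+1$, $k=\mu+\chi\sigma$ and $\|u\|_V\le C$.

For $n\in\mathbb N$ put $m=\min(|u|,n)$ and $v=um^{p-1}\in V$. Then

$$
m^{p-1}|\nabla u|\le|\nabla v|\le p\,m^{p-1}|\nabla u|,\qquad \nabla u\cdot\nabla(um^{2p-2})\ge m^{2p-2}|\nabla u|^2 .
$$

Testing with $um^{2p-2}\in V$ therefore gives

$$
\|v\|_V^2\le C\int_\Omega(1+|k|)\,|u|^{p-1}|v|+C\int_\Omega|u|^{p-1}v^2 .
$$

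By Hölder's inequality with exponents $6,\frac32,6$, the first term is at most $C(1+\|k\|_{H^1})\|v\|_V$.

For the second term, distinguishing $|u|>R$ from $|u|\le R$ gives $|u|^{p-1}v^2\le R^{p-5}u^4v^2+R^{3p-1}$. Moreover, $\int_\Omega u^4v^2\le\|u\|_{L^6}^4\|v\|_{L^6}^2\le C\|v\|_V^2$. Since $p<5$, a large $R$, independent of $n$ and $t$, lets us absorb this contribution. Thus $\|v\|_V\le C(1+\|k\|_{H^1})$. Letting $n\to\infty$ yields

$$
\big\||u|^p\big\|_{L^6}+\big\||u|^{p-1}\nabla u\big\|\le C(1+\|k\|_{H^1})\in L^2(0,T).
$$

The first bound gives $Au\in L^2(L^6)$ and proves (a). In particular, $u(t)$ is bounded for a.e. $t$. In case (b) the chain rule then gives $|\nabla\Psi'(\varphi)|\le C(1+|u|^{p-1})|\nabla u|$, so the second bound gives $Au\in L^2(H^1)$. ∎

### 3.3. Continuous dependence

Let $d=3$ and $\kappa\ge0$, let $D\equiv D_0$, and let $h$ be Lipschitz. Consider two weak solutions, indexed by $1$ and $2$, with possibly different initial and boundary data. Assume $\sigma_1\in L^\infty(H)$, which is automatic if $\kappa>0$.

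In this subsection $\varphi,\mu,\sigma,\psi$ and $\varphi_0,\sigma_0,\mu_\infty,\sigma_\infty$ denote the *differences* of the solutions and of their data. Put

$$
\mathcal R=\|\mu_\infty\|^2_{L^2(H^1)}+\|\sigma_\infty\|^2_{L^2(H^1)}+\kappa^2\|\sigma_\infty'\|^2_{L^2(H)}+\kappa\|\sigma_\infty\|^2_{L^\infty(H)}+\kappa\|\sigma_0\|^2 .
$$

**Proposition 4.** *(a) We have*

$$
\sup_t\big(\|\varphi\|_*^2+\kappa\|\sigma\|^2\big)+\int_0^T\big(\|\varphi\|_V^2+\|\sigma\|_{H^1}^2\big)\le C\big(\|\varphi_0\|_*^2+\mathcal R\big).
$$

*If the data agree, all four components of the solutions agree.*

*(b) Suppose also that $\varphi_1,\varphi_2\in L^8(L^\infty)$, that $\Psi\in C^1(\mathbb R)$, and that*

$$
|\Psi'(y_1)-\Psi'(y_2)|\le C(1+y_1^4+y_2^4)|y_1-y_2|.
$$

*Then the same estimate holds with $\|\cdot\|$ in place of $\|\cdot\|_*$ on both sides, and with $\int_0^T\|\mu\|^2$ added on the left.*

*The constants depend on the solutions and on $\kappa$ only through $\|\sigma_1\|_{L^\infty(H)}$ and, in (b), $\|\varphi_i\|_{L^8(L^\infty)}$.*

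Part (a) contains [GL, Theorem 2.10] and the corresponding part of Theorem 2.11, without their requirement that the boundary data for $\mu$ agree. Part (b) contains [GL, Theorems 2.4 and 2.7]. Indeed, the solutions there lie in $L^\infty(H^1)\cap L^2(H^3)$, which embeds in $L^8(L^\infty)$ by the Gagliardo–Nirenberg inequality $\|y\|_{L^\infty}\le C\|y\|_{H^3}^{1/4}\|y\|_{H^1}^{3/4}$.

*Proof.* Put

$$
z=\sigma-\sigma_\infty,\quad m=\mu-\mu_\infty,\quad \bar h=h(\varphi_1)-h(\varphi_2),\quad P=c\big(\psi+\Psi_2'(\varphi_1)-\Psi_2'(\varphi_2)\big).
$$

Subtracting the equations gives

$$
\varphi'+Am=S_1,\qquad m=aA\varphi+P-\chi z-(\mu_\infty+\chi\sigma_\infty),\qquad(\kappa z)'+L(\varphi_2+1)z=S_2,
\tag{11}
$$

where

$$
\begin{aligned}
S_1&=\lambda_p\sigma h(\varphi_2)+(\lambda_p\sigma_1-\lambda_a)\bar h-A\mu_\infty,\\
S_2&=\eta D_0A\varphi-\lambda_c\sigma_1\bar h-L(\varphi_2+1)\sigma_\infty-\kappa\sigma_\infty'.
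\end{aligned}
$$

The embedding $V\subset L^4$ gives $\|\sigma_1\bar h\|_*\le C\|\sigma_1\|\,\|\varphi\|_V$. With $\rho=\|\mu_\infty\|_{H^1}+\|\sigma_\infty\|_{H^1}+\kappa\|\sigma_\infty'\|$, it follows that

$$
\|S_1\|_*\le C(\rho+\|\varphi\|_V+\|z\|_V),\qquad\|S_2\|_*\le C(\rho+\|\varphi\|_V).
$$

As in (8),

$$
\kappa\|z(t)\|^2+\int_0^t\|z\|_V^2\le C\Big(\mathcal R+\int_0^t\|\varphi\|_V^2\Big).
\tag{12}
$$

(a) Test the first equation of (11) with $A^{-1}\varphi$, and evaluate $(m,\varphi)$ using the second. Monotonicity gives $(P,\varphi)\ge-C\|\varphi\|^2\ge-C\|\varphi\|_V\|\varphi\|_*$. Also $|(z,\varphi)|\le\|z\|_V\|\varphi\|_*$. By Young's inequality, for every $\delta>0$,

$$
\frac d{dt}\|\varphi\|_*^2+a\|\varphi\|_V^2\le\delta\|z\|_V^2+C_\delta\big(\rho^2+\|\varphi\|_*^2\big).
$$

Integrate, insert (12), and choose $\delta$ small enough to absorb $\int_0^t\|\varphi\|_V^2$. Gronwall's lemma and (12) give the estimate. If the data agree, then $\varphi=\sigma=0$, and (11) gives first $m=0$ and then $\psi=0$.

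(b) By (11), $A\varphi\in L^2(H)$. Test the first equation with $\varphi$, and evaluate $(m,A\varphi)$ using the second. This gives

$$
\frac d{dt}\|\varphi\|^2+a\|A\varphi\|^2\le C\big(\rho^2+\|\varphi\|_V^2+\|z\|_V^2+\|P\|^2\big).
$$

Here $\|P\|^2\le\theta\|\varphi\|^2$, with $\theta=C(1+\|\varphi_1\|_{L^\infty}^8+\|\varphi_2\|_{L^\infty}^8)\in L^1(0,T)$. Integrate, insert (12), and use $\|\varphi\|_V^2\le\delta\|A\varphi\|^2+C_\delta\|\varphi\|^2$ with $\delta$ small. Gronwall's lemma yields

$$
\sup_t\|\varphi\|^2+\int_0^T\|A\varphi\|^2\le C\big(\|\varphi_0\|^2+\mathcal R\big).
$$

The bounds for $\sigma$ and $\mu$ follow from (12) and $\mu=aA\varphi+P-\chi\sigma$. ∎

## References

* **[Br]** H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
* **[BCP]** H. Brezis, M. G. Crandall, A. Pazy, Perturbations of nonlinear maximal monotone sets in Banach space, *Comm. Pure Appl. Math.* 23 (1970), 123–144.
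* **[BK]** H. Brezis, T. Kato, Remarks on the Schrödinger operator with singular complex potentials, *J. Math. Pures Appl.* 58 (1979), 137–151.
* **[Ca]** G. Cavalleri, A phase field model of Cahn–Hilliard type for tumour growth with mechanical effects and damage, *J. Math. Anal. Appl.* (2025), 129627; arXiv:2409.14817.
* **[CGSS]** P. Colli, G. Gilardi, A. Signori, J. Sprekels, Cahn–Hilliard–Brinkman model for tumor growth with possibly singular potentials, arXiv:2204.13526.
* **[DG]** E. De Giorgi, New problems on minimizing movements, in *Boundary Value Problems for Partial Differential Equations and Applications*, Masson, 1993, 81–98.
* **[ES]** C. M. Elliott, A. M. Stuart, The global dynamics of discrete semilinear parabolic equations, *SIAM J. Numer. Anal.* 30 (1993), 1622–1663.
* **[Ga]** H. Garcke, On Cahn–Hilliard systems with elasticity, *Proc. Roy. Soc. Edinburgh Sect. A* 133 (2003), 307–331.
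* **[GL]** H. Garcke, K. F. Lam, Analysis of a Cahn–Hilliard system with non-zero Dirichlet conditions modeling tumor growth with chemotaxis, *Discrete Contin. Dyn. Syst.* 37 (2017), 4277–4308; arXiv:1604.00287.
* **[GL2]** H. Garcke, K. F. Lam, Well-posedness of a Cahn–Hilliard system modelling tumour growth with chemotaxis and active transport, *European J. Appl. Math.* 28 (2017), 284–316.
* **[GT]** H. Garcke, D. Trautwein, Numerical analysis for a Cahn–Hilliard system modelling tumour growth with chemotaxis and active transport, *J. Numer. Math.* 30 (2022); arXiv:2108.01507.
* **[GiT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
* **[Sh]** R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, American Mathematical Society, 1997.
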